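# Coefficient rings in the categorical Künneth formula for Weil sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the solid $\hat{\mathbb Z}^p$-algebras, the discrete rings and the profinite rings for which lisse and constructible Weil sheaves in characteristic $p$ satisfy the categorical Künneth formula. For solid $\hat{\mathbb Z}^p$-algebras the answer is a chain condition on idempotents. It holds for all $\ell$-adic Banach algebras and deformation rings, and it fails for the ring of functions on the open unit disc. The schemes are arbitrary of finite type, with no unibranch hypothesis.

## 1. Introduction

A categorical Künneth formula describes the derived category of sheaves on a product as the tensor product of the categories of the factors. It makes two demands: morphisms between external products obey the usual Künneth formula, and external products generate. In characteristic $p$, the second demand is already violated by an Artin–Schreier sheaf on the affine plane.

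Hemo, Richarz and Scholbach [HRS24] proved that constructible *Weil* sheaves meet both demands. Their coefficients are finite rings of order prime to $p$, algebraic extensions $E$ of $\mathbb Q_\ell$ with $\ell\ne p$, and the rings $\mathcal O_E$. For lisse sheaves they also allow finite flat $\mathbb Z/p^m$-algebras, but for $E$ they require the schemes to be geometrically unibranch. Their categories are defined over any condensed ring, and larger rings appear as soon as local systems vary in families. This paper removes the unibranch hypothesis and gives necessary and sufficient conditions on the coefficients.

### 1.1. Definitions and results

Fix a finite field $\mathbb F_q$ of characteristic $p$ and an algebraic closure $\mathbb F$. Let $X_1,\dots,X_n$ be of finite type over $\mathbb F_q$, with product $X$ and partial Frobenii $\phi_i\colon X_{\mathbb F}\to X_{\mathbb F}$. Let $\Lambda$ be a condensed commutative ring with underlying ring $\Lambda_*$. Following [HRS23], a complex of proétale $\Lambda$-sheaves is *lisse* if it is dualizable, and *constructible* if it is lisse along a finite stratification. For $\bullet\in\{\mathrm{lis},\mathrm{cons}\}$, Weil sheaves are the homotopy fixed points

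$$\mathrm D_\bullet(X_1^{\rm Weil}\times\dots\times X_n^{\rm Weil},\Lambda)=\mathrm{Fix}\big(\mathrm D_\bullet(X_{\mathbb F},\Lambda),\phi_1^*,\dots,\phi_n^*\big).$$

The external product defines a functor

$$\mathrm D_\bullet(X_1^{\rm Weil},\Lambda)\otimes_{\mathrm{Perf}_{\Lambda_*}}\dots\otimes_{\mathrm{Perf}_{\Lambda_*}}\mathrm D_\bullet(X_n^{\rm Weil},\Lambda)\longrightarrow \mathrm D_\bullet(X_1^{\rm Weil}\times\dots\times X_n^{\rm Weil},\Lambda).\tag{1.1}$$

We say that *the Künneth formula holds for $\Lambda$* if (1.1) is always an equivalence. Put $\hat{\mathbb Z}^p=\prod_{\ell\ne p}\mathbb Z_\ell$, and view $\bar{\mathbb N}=\{0,1,\dots,\infty\}$ as a profinite monoid under $\max$.

**Definition 1.1.** A *chain* in a condensed associative ring $E$ is a map of condensed monoids $\epsilon\colon\bar{\mathbb N}\to(E,\cdot)$ with $\epsilon_\infty=0$. It *terminates* if $\epsilon_m=0$ for some $m<\infty$. The ring $\Lambda$ satisfies the *chain condition* if, for every finitely generated ideal $I\subset\Lambda_*$, every chain in $\Lambda/I\Lambda$ terminates.

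In a Hausdorff topological ring, a chain is a decreasing sequence of idempotents that starts at $1$ and converges to $0$.

**Theorem 1.2.** *Let $\Lambda$ be either* (a) *a solid $\hat{\mathbb Z}^p$-algebra, or* (b) *a discrete ring. The following are equivalent:*

1. *The functor (1.1) is an equivalence for $\bullet=\mathrm{cons}$ and all $X_1,\dots,X_n$.*
2. *The functor (1.1) is an equivalence for $\bullet=\mathrm{lis}$ and all $X_1,\dots,X_n$.*
3. *The functor (1.1) is fully faithful for $\bullet=\mathrm{lis}$, $n=2$ and $X_1=X_2=\mathbb A^1$.*
4. *In case* (a), *$\Lambda$ satisfies the chain condition. In case* (b), *$\Lambda/p$ is integral over $\mathbb F_p$.*

Theorem 5.2 proves more: it describes the tensor product of arbitrary thick subcategories of constructible Weil sheaves.

**Example 1.3.** Let $\ell\neq p$. By Lemma 2.5, the Künneth formula holds for the following rings.

- Complete Huber rings in which $\ell$ is topologically nilpotent. Among them are $\mathbb C_\ell$, $\mathbb F_\ell((t))$, all $\mathbb Q_\ell$-Banach algebras, and all complete Noetherian local rings of residue characteristic $\ell$.
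- Arbitrary $\mathbb Z_\ell$-algebras with their *ind-$\ell$-adic* structure, that is, viewed as the colimit of their finitely generated $\mathbb Z_\ell$-submodules. These include $E$ and $\mathcal O_E$. They are the test rings for stacks of Langlands parameters [FS21].

The formula fails for $\hat{\mathbb Z}^p$ and for the finite adeles prime to $p$. It also fails for the Fréchet algebra of functions on the open unit disc over $\mathbb Q_\ell$. This ring is a domain, but its quotient by $\log(1+t)$ is $\prod_k\mathbb Q_\ell(\mu_{\ell^k})$ by [Laz62], and short exact sequences of Fréchet spaces remain exact as condensed groups.

Among discrete rings, the formula holds for $\mathbb Z$ and for every $\mathbb Z[1/p]$-algebra. It fails for $\mathbb Z[t]$ and $\mathbb F_p(t)$.

Together with an obstruction for $p$-adic coefficients (Proposition 6.5), the theorem gives the following.

**Corollary 1.4.**

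1. *The Künneth formula holds for a profinite ring if and only if the ring is a finite product of local rings and the factors of residue characteristic $p$ are finite.*
2. *Let $\ell$ be any prime. Let $\Lambda$ be a complete Huber ring in which $\ell$ is topologically nilpotent, or an ind-$\ell$-adic $\mathbb Z_\ell$-algebra. The Künneth formula holds for $\Lambda$ if and only if either $\ell\ne p$, or $\Lambda$ is discrete and $\Lambda/p$ is integral over $\mathbb F_p$.*

Over such rings, lisse complexes need not have a t-structure or integral models, and monodromy groups need not be $\ell$-adic Lie groups. We use idempotents in completed group rings instead. They yield Drinfeld's lemma for *every* solid $\hat{\mathbb Z}^p$-algebra (Theorem 4.2). The chain condition enters only to make cohomology perfect (Proposition 3.7). When it fails, we construct a lisse sheaf on $\mathbb A^1$ of unbounded wild ramification that violates full faithfulness.

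**Remark 1.5.** We do not classify all condensed rings. In particular, for general solid $\mathbb Z_p$-algebras we obtain only a necessary condition.

Theorem 1.2 does not extend to algebraic stacks. Let $\ell\neq p$ be odd, and let a generator of $\mathbb Z/\ell$ act on $\Lambda=\mathbb Z/\ell^2$ by $1+\ell$. The group cohomology is $\mathbb F_\ell$ in degree $0$. Its derived tensor square over $\Lambda$ is unbounded below, so full faithfulness fails for $X_1=X_2=B(\mathbb Z/\ell)$.

### 1.2. Earlier work

Besides [HRS24], the closest result is that of Richarz and Scholbach [RS25]. They prove Künneth formulas for cohomological Weil motives and for profinitely completed categories of Weil sheaves. Their tensor product is completed, so there is no conflict with the failure for $\hat{\mathbb Z}^p$. Xue [Xue20, Lemma 7.4.2] proved Drinfeld's lemma for finite modules over finitely generated $\mathcal O_E$-algebras.

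Several of our tools have earlier sources. The description of solid objects as ind-pro-finite objects comes from [FS21, Chapter VII]; see [RTW26] for schemes and [Tan24] for profinite groups. Proposition 5.5 is a variant of the adjunction arguments in [GKRV22, Appendix A] and [RS25]. The passage through ind-constructible Weil sheaves follows [HRS24, §6]. The colouring argument in Section 4 is Katětov's [Kat67], and the Gauss sums in Section 6 go back to Tate and Shafarevich [TS67].

## 2. Recollections on categories and solid modules

We use the set-theoretic conventions of [HRS23]. Tensor products are derived unless stated otherwise. A *thick* subcategory is a full stable subcategory closed under retracts.

### 2.1. Tensor products

All categories and their tensor products are $\Lambda_*$-linear, as in [HRS24, §2]. For small idempotent complete stable $\infty$-categories $\mathcal A_i$, the category $\bigotimes\mathcal A_i$ consists of the compact objects of $\bigotimes\mathrm{Ind}\,\mathcal A_i$. It is generated by the pure tensors, and mapping complexes between pure tensors are tensor products of mapping complexes.

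Let $\mathcal D_1,\dots,\mathcal D_n$ be compactly generated stable $\infty$-categories. Suppose each is equipped with a jointly conservative family of colimit-preserving linear functors to $\mathrm{Mod}_{\Lambda_*}$. Applying such functors to all factors but the $i$-th gives functors $\bigotimes_j\mathcal D_j\to\mathcal D_i$, which we call *$i$-slices*.

**Lemma 2.1.** *Let $\mathcal A_i\subset\mathcal D_i$ be thick subcategories consisting of compact objects. Then $\bigotimes\mathcal A_i\to\bigotimes\mathcal D_i$ is fully faithful. A compact object lies in its image if and only if, for every $i$, all its $i$-slices lie in $\mathrm{Ind}\,\mathcal A_i$.*

*Proof.* Let $\mathcal E$ be compactly generated. For compact $e\in\mathcal E$, the functors $\mathrm{Hom}(e,-)\otimes\mathrm{id}\colon\mathcal E\otimes\mathcal D_j\to\mathcal D_j$ are right adjoint to $e\otimes-$, so they are jointly conservative. They commute with functors applied to $\mathcal D_j$. Hence the given family on $\mathcal D_j$ stays jointly conservative after tensoring with $\mathcal E$. By iteration, the $i$-slices are jointly conservative for each $i$.

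The inclusion $\iota_i\colon\mathrm{Ind}\,\mathcal A_i\to\mathcal D_i$ has a colimit-preserving linear right adjoint $r_i$ with $r_i\iota_i=\mathrm{id}$. Therefore $\bigotimes\iota_i$ is fully faithful. An object $M$ lies in its image exactly when the counit of $\iota_ir_i$, acting on the $i$-th factor, is invertible on $M$ for all $i$. This counit commutes with $i$-slices, so its invertibility can be tested on them. Now pass to compact objects. ∎

### 2.2. Solid modules

Let $R$ be $\hat{\mathbb Z}^p$ or $\mathbb Z_p$. Let $G$ be a profinite group, and put $A=R[[G]]$. Write $BG$ for the topos of condensed $G$-sets. A *$G$-module* is an $R$-module in $BG$, and a complex is *solid* if its cohomology is. We write $\mathrm{RHom}_G$ for mapping complexes in $\mathrm D(BG,R)$, and $\mathrm R\underline{\mathrm{Hom}}_G$ for their condensed enhancements. A *simple* module always means a finite simple one.

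**Synopsis 2.2.** For (i) and (ii) see [Sch19, Lectures V, VI] and [FS21, §VII.1]. For (iii) see [Gab62, Chapter IV]. Part (iv) is Pontryagin dual to [Kra05, Appendix B].

(i) Solid modules are stable under limits, colimits and extensions, and include the discrete ones. Let $S$ be a profinite set. For solid $V$, the map $R[S]\to R[[S]]$ induces an isomorphism on $\mathrm R\underline{\mathrm{Hom}}_R(-,V)$. The functor $V\mapsto V(S):=\mathrm R\Gamma(S,V)$ is t-exact on solid complexes.

Consequently, a multiplicative map from a profinite monoid $S$ to a solid associative $R$-algebra extends uniquely to $R[[S]]$. Solid $G$-modules are $A$-modules, and $\mathrm{RHom}_G(R[[G\times S]],V)=V(S)$.

(ii) A profinite module is the derived limit of its finite quotients.

(iii) The projective profinite $A$-modules are the summands of the modules $R[[G\times S]]$. Each such $Q$ is a product of projective covers of simple modules. It is determined up to isomorphism by the dimensions of the spaces $\mathrm{Hom}_G(Q,\rho)$, for $\rho$ simple. In particular, $A=\prod_i Ae_i$ for orthogonal primitive idempotents with $\sum e_i=1$. There are countably many $e_i$ if $G$ is second countable.

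(iv) A bounded above complex of projective profinite modules is homotopy equivalent to a *minimal* one, that is, one for which $\mathrm{Hom}_G(-,\rho)$ has zero differentials for every simple $\rho$.

Call an exact functor $\mathrm D(BG,R)\to\mathrm{Mod}_{\mathbb Z}$ *regular* if it commutes with limits and with filtered colimits of solid modules. Given a continuous map $Z\to A$ from a possibly empty profinite set, say that $Z$ *kills* a solid module $V$ if the action map $Z\times V\to V$ is zero.

**Lemma 2.3 (Dévissage).**

1. *A solid $G$-module killed by $Z$ is a filtered colimit of profinite modules killed by $Z$.*
2. *If a regular functor vanishes on the simple modules killed by $Z$, then it vanishes on every bounded solid complex whose cohomology is killed by $Z$.*

*Proof.* A solid module $V$ is the cokernel of a map between direct sums of modules $R[[G\times S]]$, and these are compact among solid modules. So $V=\operatorname{colim}V_\alpha$, where the $V_\alpha$ are cokernels of maps between finite such sums. They are profinite.

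Let $V'_\alpha$ be the closed submodule generated by $ZV_\alpha$. As $Z\times V_\alpha$ is profinite and maps to zero in $V$, it maps to zero in some $V_\beta$. Thus $\operatorname{colim}V'_\alpha=0$ and $V=\operatorname{colim}V_\alpha/V'_\alpha$. This proves (1).

For (2), pass successively from simple modules to finite modules, profinite modules, solid modules and bounded complexes. ∎

### 2.3. The chain condition

Recall that $\mathrm D_{\rm lis}(*,\Lambda)=\mathrm{Perf}_{\Lambda_*}$ via $P\mapsto P_*:=P(*)$, see [HRS23, Lemma 4.1].

**Lemma 2.4.** *If $\Lambda$ satisfies the chain condition and $P\in\mathrm D_{\rm lis}(*,\Lambda)$, then every chain in $\mathrm H^0\mathrm R\underline{\mathrm{Hom}}_\Lambda(P,P)$ terminates.*

*Proof.* Suppose $\epsilon$ does not terminate. The complexes $\epsilon_mP_*$ are nonzero and perfect, and each is a summand of the previous one. Their top cohomological degree is therefore eventually constant, say $d$. For large $m$, the module $Q_m=\mathrm H^d(\epsilon_mP_*)$ is finitely presented and nonzero. Its maximal fibre dimension over $\operatorname{Spec}\Lambda_*$ is non-increasing in $m$. So it equals a fixed $r\geq1$ for all $m\ge m_0$, say.

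Put $Q=Q_{m_0}$, and let $I$ be its $(r-1)$-st Fitting ideal. This ideal is finitely generated, and it cuts out the locus where the fibre dimension is $r$. The module $Q/IQ$ is projective of rank $r$ over $\Lambda_*/I$.

With underived tensor products, $\epsilon$ acts on $\epsilon_{m_0}\mathrm H^d(P)=Q\otimes_{\Lambda_*}\Lambda$, hence on $Q\otimes_{\Lambda_*}\Lambda/I\Lambda$. Its determinant is a chain in $\Lambda/I\Lambda$. For $m\ge m_0$, choose a prime at which $Q_m$ has fibre dimension $r$. This prime contains $I$, and $\epsilon_m$ is the identity on the corresponding fibre of $Q$. So $\det\epsilon_m\ne0$ for all $m$, a contradiction. ∎

**Lemma 2.5.** *The chain condition holds for Hausdorff topological rings with open unit group, and for ind-$\ell$-adic $\mathbb Z_\ell$-algebras.*

*Proof.* In the first case, lift a chain in $\Lambda/I\Lambda$ to a continuous map $\tilde\epsilon\colon S\to\Lambda$, for some profinite cover $S\to\bar{\mathbb N}$. The preimage of $\mathbb N$ is not closed, so its closure contains a point $s$ over $\infty$. Hence $1-\tilde\epsilon(s')+\tilde\epsilon(s)$ is a unit for some $s'$ over some $m<\infty$. The idempotent $1-\epsilon_m$ is then a unit, so $\epsilon_m=0$.

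In the second case, $\Lambda/I\Lambda$ is again ind-$\ell$-adic, and a chain takes values in a finitely generated $\mathbb Z_\ell$-submodule. Almost all of the orthogonal idempotents $\epsilon_m-\epsilon_{m+1}$ therefore vanish. So $\epsilon_m$ eventually equals its limit $0$. ∎

Complete Huber rings have open unit group. They are solid, being limits of discrete groups.

## 3. Lisse and constructible sheaves

In this section, schemes are of finite type over $\mathbb F$, and $R=\hat{\mathbb Z}^p$. Unless stated otherwise, $\Lambda$ is any solid $R$-algebra.

We use the following facts from [HRS23], collected in [HRS24, Synopsis 3.2]. Lisse sheaves are proétale locally constant with perfect values. Extension by zero along immersions and quasi-compact étale maps preserves constructibility. The categories $\mathrm D_\bullet$ commute with filtered colimits of rings. For discrete rings they agree with their étale counterparts [HRS23, Proposition 7.1].

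**Lemma 3.1.** *For any condensed ring $\Lambda$, the category $\mathrm D_{\rm cons}(X,\Lambda)$ is generated as a thick subcategory by the objects $f_!L$, with $f\colon X'\to X$ quasi-compact étale and $L$ lisse. The same holds for Weil sheaves on a finite type $\mathbb F_q$-scheme.*

*Proof.* By stratification, it suffices to treat the extension by zero of a lisse sheaf $L$ on a closed subscheme $Z$ of an affine open $X_0\subset X$. As the ground field is perfect, we may assume that there is an étale map $Z\to\mathbb A^d$. Extend it to a map $X_0\to\mathbb A^d$.

Let $X'$ be obtained from $X_0\times_{\mathbb A^d}Z$ by removing the complement of the diagonal in $Z\times_{\mathbb A^d}Z$. Then $f\colon X'\to X$ is étale, $f^{-1}(Z)=Z$, and there is a retraction $r\colon X'\to Z$. The extension by zero of $L$ is the cone of $(f|_{X'\setminus Z})_!\,r^*L\to f_!r^*L$. ∎

### 3.1. Relation with the fundamental group

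A pro-finite étale $G$-torsor over $U$ defines a map of topoi $u\colon U_{\text{proét}}\to BG$. On a w-contractible affine $Y$ over the torsor, the sections of $u^*V$ are $V(\pi_0Y)$. So $u^*$ is t-exact and commutes with limits and colimits. Let $\mathrm D_{\rm lis}(BG,\Lambda)$ consist of the objects whose underlying complex is perfect.

**Lemma 3.2.** *Let $U$ be connected and normal, and let $u$ be defined by its universal cover. The cohomology sheaves of a lisse sheaf $L$ have the form $u^*V$ for solid $\pi_1(U)$-modules $V$. A map of lisse sheaves that vanishes at the geometric generic point is zero on cohomology sheaves.*

*Proof.* Let $\eta$ be the generic point, and let $\Gamma$ be its absolute Galois group. Put $\mathcal F=\mathrm H^m(L)$. Then $\mathcal F|_\eta$ is a condensed $\Gamma$-module $V$. On some affine proétale cover $Y\to U$, the sheaf $\mathcal F$ is pulled back from a solid $R$-module $V_0$. In particular, $V$ is solid.

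We claim that $\mathcal F=\eta_*\eta^*\mathcal F$, with underived direct image. Let $Y'$ be w-contractible affine over $Y$, and let $T'$ be the profinite $\Gamma$-set corresponding to $Y'_\eta$. The sections over $Y'$ and $Y'_\eta$ are $V_0(\pi_0Y')$ and $V_0(T'/\Gamma)$. Each component of $Y'$ is the spectrum of a strictly henselian normal domain. Hence $T'/\Gamma=\pi_0Y'$. This proves the claim, and with it the last assertion.

Let $T$ be the $\Gamma$-set corresponding to $Y_\eta$. The trivialization is a $\Gamma$-equivariant isomorphism $T\times V_0\cong T\times V$ over $T$, with $\Gamma$ acting trivially on $V_0$. So $V$ is killed by

$$Z=\{(g,t)\in\Gamma\times T: gt=t\}\longrightarrow R[[\Gamma]],\qquad(g,t)\mapsto g-1.$$

The inertia group at any geometric point of $U$ fixes a point of $T$, because $Y\to U$ has sections over all strict henselizations. These inertia groups topologically generate $\ker(\Gamma\to\pi_1(U))$. By Lemma 2.3(1), $V$ is a colimit of profinite $\pi_1(U)$-modules. The claim also applies to $u^*V$, so $\mathcal F\cong u^*V$. ∎

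Now let $U_1,\dots,U_n$ be connected, normal and affine, with product $U$. The product $\tilde U$ of their universal covers is a torsor under $G=\prod\pi_1(U_i)$, and it defines $v\colon U_{\text{proét}}\to BG$. Put $K=\ker(\pi_1(U)\twoheadrightarrow G)$. As in [HRS24, Definition 6.3], a lisse sheaf is *split* if $K$ acts trivially on its cohomology sheaves. For $n=1$, every lisse sheaf is split.

**Lemma 3.3.** *One has $\mathrm{Hom}(K,\mathbb F_\ell)=0$ for $\ell\neq p$. For bounded solid $V$, the unit $V\to v_*v^*V$ is invertible, so $\mathrm R\Gamma(G,V)=\mathrm R\Gamma(U,v^*V)$. The functor $v^*$ identifies $\mathrm D_{\rm lis}(BG,\Lambda)$ with the category of split lisse sheaves.*

*Proof.* Connected affine $\mathbb F_p$-schemes are $K(\pi,1)$ [Ach17]. That is, their universal covers have no higher cohomology with finite coefficients. By the classical Künneth formula [Sta, Tag 0F1P], $\mathrm R\Gamma(\tilde U,\mathbb F_\ell)=\mathbb F_\ell$. This gives the first assertion.

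On an extremally disconnected set $S$, the unit is the map $V(S)\to\mathrm R\Gamma(\tilde U\times S,V)$, which does not involve the action. It is invertible for $V=\mathbb F_\ell$, hence in general by Lemma 2.3 for the trivial group.

Thus $v^*$ is fully faithful on lisse objects. If $L$ is split, then $v^*v_*L\to L$ is invertible by Lemma 3.2 and induction on the amplitude. The complex underlying $v_*L$ is then a stalk of $L$, so it is perfect. ∎

### 3.2. Cohomology and compactness

Call a bounded complex $C$ of projective profinite $G$-modules *admissible* if $\mathrm{Hom}_G(C^m,\rho)$ is finite for all $m$ and all simple $\rho$.

**Proposition 3.4.** *Let $j\colon U\to X$ be an immersion, and let $u\colon U_{\text{proét}}\to BG$ be given by a torsor. There is an admissible complex $C$ in degrees $[-2\dim X,0]$, and a class $c\in\mathrm H^0(X,j_!u^*C)$, such that the induced map*

$$\mathrm{RHom}_G(C,V)\longrightarrow\mathrm R\Gamma(X,j_!u^*V)$$

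*is invertible for every bounded solid $V$.*

*Proof.* The right side is a regular functor of $V$. Indeed, $j_!$ commutes with limits in the proétale topology [BS15, §6.2], and $X$ is quasi-compact and quasi-separated.

Choose a hypercover $Y_\bullet\to X$ by w-contractible affines. On finite modules, the exact functor $V\mapsto\Gamma(Y_m,j_!u^*V)$ is pro-represented by a profinite module $C_m$. It commutes with limits, so $C_m$ represents it on profinite modules and is projective. Hence $\mathrm{Hom}^\bullet_G(C_\bullet,V)$ computes $\mathrm R\Gamma(X,j_!u^*V)$ for every bounded complex $V$ of profinite modules.

Choose a homotopy equivalence $C_\bullet\to C$ with $C$ minimal. For simple $\rho$, we get

$$\mathrm{Hom}_G(C^{-m},\rho)=\mathrm H^m(X,j_!u^*\rho).$$

This group is finite, and it vanishes unless $0\le m\le2\dim X$. So $C$ is admissible and lies in the stated degrees. The homotopy equivalence defines $c$. The resulting map is invertible for simple $V$, and Lemma 2.3 applies. ∎

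**Proposition 3.5.** *Let $\Lambda$ be a solid $R$-algebra or a discrete ring.*

1. *The functor $\mathrm{Ind}\,\mathrm D_{\rm cons}(X,\Lambda)\to\mathrm D(X,\Lambda)$ is fully faithful.*
2. *The stalk functors $\mathrm{Ind}\,\mathrm D_{\rm cons}(X,\Lambda)\to\mathrm{Mod}_{\Lambda_*}$ at closed points are jointly conservative.*

*Proof.* (1) By Lemma 3.1, it suffices to show that $\mathrm R\Gamma(X,-)$ commutes with filtered colimits of constructible sheaves, for all $X$.

There is an integer $d$ such that the cohomology sheaves of constructible complexes have no cohomology above degree $d$. In the solid case, they are finite extensions of sheaves $j_!u^*V$ by Lemma 3.2, and Proposition 3.4 applies. In the discrete case, they are étale sheaves, and $X$ has finite cohomological dimension both for torsion sheaves [SGA4, X] and for $\mathbb Q$-sheaves [CD16, §1.1].

The bound passes to filtered colimits. Since $\mathrm D(X,\Lambda)$ is left complete, we get $\mathrm H^m(X,N)=\mathrm H^m(X,\tau^{\ge m-d-1}N)$ for every filtered colimit $N$ of constructible sheaves. On uniformly bounded below complexes, cohomology commutes with filtered colimits.

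(2) The discrete case follows from (1), since an étale sheaf on $X$ with zero stalks at closed points is zero. In the solid case, we use Noetherian induction and assume that $X$ is reduced and nonempty. Let $N=\operatorname{colim}N_\alpha$ have zero stalks at closed points, and fix $\alpha$.

Choose a connected smooth open $U$ on which $N_\alpha$ is lisse, and a closed point $x\in U$. For some $\beta$, the map $N_\alpha\to N_\beta$ is null at $x$. Sections of $N_\alpha^\vee\otimes N_\beta$ over the strict henselization at $x$ agree with its stalk. So the map is null on this henselization, hence at the geometric generic point of $U$.

By Lemma 3.2, it is zero on cohomology sheaves over a dense open $U'\subset U$ on which $N_\beta$ is lisse. By induction, it becomes null on $X\setminus U'$ after increasing $\beta$. It is then zero on all cohomology sheaves. Thus $N=0$ in $\mathrm D(X,\Lambda)$, and we conclude by (1). ∎

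**Corollary 3.6.** *Let $\Lambda$ be as in Proposition 3.5. Suppose a constructible sheaf is built from a family of constructible sheaves by shifts and colimits. Then it lies in the thick subcategory generated by that family. The same holds for constructible Weil sheaves on products.*

*Proof.* All objects involved are compact in $\mathrm{Ind}\,\mathrm D_{\rm cons}$, or in its category of fixed points [HRS24, Lemma 2.4]. By Proposition 3.5, these are full subcategories of all sheaves, closed under colimits. The compact objects in a category generated by compact objects form the thick closure of the generators. ∎

**Proposition 3.7.** *Suppose $\Lambda$ satisfies the chain condition and $G$ is second countable. For $P\in\mathrm D_{\rm lis}(BG,\Lambda)$ and admissible $C$, the complex $\mathrm R\underline{\mathrm{Hom}}_G(C,P)$ lies in $\mathrm D_{\rm lis}(*,\Lambda)$.*

*Proof.* The action of $G$ extends to a homomorphism from $A=\prod_{i\geq0}Ae_i$ to the solid ring $\mathrm H^0\mathrm R\underline{\mathrm{Hom}}_\Lambda(P,P)$. The elements $\epsilon_m=\sum_{i\ge m}e_i$ form a chain. By Lemma 2.4, some $\epsilon_m$ kills the cohomology of $P$. A simple module killed by $\epsilon_m$ is the head of $Ae_i$ for some $i<m$. So there are only finitely many such simple modules.

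We may assume that $C$ has a single term. Write it as $Q'\oplus Q''$, where $Q'$ collects the projective covers of these finitely many simple modules. By admissibility, $Q'$ is a summand of some $A^r$. Hence $\mathrm R\underline{\mathrm{Hom}}_G(Q',P)$ is a summand of $P^r$.

For profinite $S$, the regular functor $\mathrm{RHom}_G(Q''\otimes_RR[S],-)$ sends a simple $\rho$ to $\mathrm{Hom}_G(Q'',\rho)\otimes C(S,\mathbb Z)$. This is zero when $\epsilon_m\rho=0$. By Lemma 2.3, $\mathrm R\underline{\mathrm{Hom}}_G(Q'',P)=0$. ∎

Fundamental groups of finite type $\mathbb F$-schemes are second countable, because $\mathbb F$ is countable.

## 4. Drinfeld's lemma

Let $U_1,\dots,U_n$ be connected normal affine schemes of finite type over $\mathbb F_q$, with product $U$. Fix $x\in U(\mathbb F)$, and put $H=\pi_1(U_{\mathbb F},x)$. The partial Frobenii permute the components of $U_{\mathbb F}$ transitively. The group $\mathrm{FWeil}(U,x)$ is an extension by $H$ of the stabilizer in $\mathbb Z^n$ of the component of $x$. There is a surjection

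$$\mathrm{FWeil}(U,x)\longrightarrow\prod_i\mathrm{Weil}(U_i,x),$$

whose kernel is the subgroup $K\subset H$ of Section 3.1. The classical lemma of Drinfeld says that this surjection is an isomorphism on profinite completions; see [Dri80] and [HRS24, Theorem 5.9].

**Lemma 4.1.** *An open subgroup $H'\subset H$ that is normal in $\mathrm{FWeil}(U,x)$ contains $K$.*

*Proof.* The group $\mathrm{FWeil}(U,x)/H'$ is finitely generated with finite commutator subgroup. Its centre therefore has finite index, and the group is residually finite. By Drinfeld's lemma, $K$ dies in all its finite quotients. ∎

**Theorem 4.2.** *Let $\Lambda$ be any solid $\hat{\mathbb Z}^p$-algebra. Every $M\in\mathrm D_{\rm lis}(U_1^{\rm Weil}\times\dots\times U_n^{\rm Weil},\Lambda)$ is split on each component of $U_{\mathbb F}$.*

*Proof.* Apply Lemma 3.3 to the component of $x$, regarded as a single affine scheme. On it, $M$ comes from some $P\in\mathrm D_{\rm lis}(BH,\Lambda)$. By full faithfulness and the Weil structure, $P$ is isomorphic to its conjugate by any $w\in\mathrm{FWeil}(U,x)$.

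Let $\Sigma$ be the set of isomorphism classes of simple $H$-modules. The finitely generated abelian group $\Delta=\mathrm{FWeil}(U,x)/H$ acts on it. Let $\Sigma_1\subset\Sigma$ consist of the modules on which $K$ acts nontrivially. Every element of $\Sigma_1$ has infinite orbit: otherwise we could apply Lemma 4.1 to the intersection of the kernels along the orbit.

**Step 1): Invariant measures on $\Sigma$.** Write $A=R[[H]]=\prod Ae_i$. For $B\subset\Sigma$, let $e_B$ be the sum of those $e_i$ for which the head of $Ae_i$ belongs to $B$. Put

$$P_B=\mathrm R\underline{\mathrm{Hom}}_H(Ae_B,P).$$

This is a summand of the complex underlying $P$, so it is perfect. Its cohomology is $e_B\mathrm H^*(P)$. We have $P_{B\sqcup B'}=P_B\oplus P_{B'}$. By Synopsis 2.2(iii), the conjugate of $Ae_B$ by $w$ is isomorphic to $Ae_{wB}$. Hence $P_{wB}\cong P_B$.

Fix a residue field $\kappa$ of $\Lambda_*$, and set

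$$\mu(B)=\sum_m\dim_\kappa\mathrm H^m\big((P_B)_*\otimes_{\Lambda_*}\kappa\big).$$

This is a finitely additive, $\Delta$-invariant, $\mathbb N$-valued measure on all subsets of $\Sigma$.

**Step 2): $\mu(\Sigma_1)=0$.** Consider the ultrafilters on $\Sigma$ that contain no set of measure zero. There are at most $\mu(\Sigma)$ of them, since finitely many distinct ultrafilters contain pairwise disjoint sets. So a subgroup $\Delta'$ of finite index fixes them all.

Suppose $\mu(\Sigma_1)>0$. The null sets form an ideal, so one of these ultrafilters, say $\mathcal U$, contains $\Sigma_1$. Let $\tau\in\Delta'$. The graph on $\Sigma\setminus\Sigma^\tau$ joining $\rho$ to $\tau\rho$ has degree at most two, so it has a colouring by three colours. No colour class $B$ belongs to $\mathcal U$, because $B\cap\tau B=\emptyset$ and $\tau\mathcal U=\mathcal U$. Thus $\Sigma^\tau\in\mathcal U$.

As $\Delta'$ is finitely generated, $\Sigma^{\Delta'}\in\mathcal U$. But $\Sigma^{\Delta'}$ is disjoint from $\Sigma_1$, a contradiction.

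**Step 3): Conclusion.** The perfect complex $P_{\Sigma_1}$ vanishes at every residue field, so it is zero. By Lemma 2.3(1), each $\mathrm H^m(P)$ is a filtered colimit of profinite modules killed by $e_{\Sigma_1}$.

On a finite quotient of such a module, $K$ acts trivially on all composition factors. It therefore acts through a nilpotent group of order prime to $p$. This group is trivial, since $\mathrm{Hom}(K,\mathbb F_\ell)=0$ for all $\ell\ne p$ by Lemma 3.3. ∎

## 5. The categorical Künneth formula

We now drop $\Lambda$ from the notation where convenient.

**Situation 5.1.** The schemes $X_1,\dots,X_n$ are of finite type over $\mathbb F_q$, and $\Lambda$ is one of the following:

(a) a solid $\hat{\mathbb Z}^p$-algebra satisfying the chain condition;

(b) a discrete ring such that $\Lambda/p$ is integral over $\mathbb F_p$.

Points $x_j\in X_j(\mathbb F)$, for $j\ne i$, define a $\phi_i$-equivariant map $X_{i,\mathbb F}\to X_{\mathbb F}$. The pullback of a Weil sheaf along such a map is called an *$i$-slice*.

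**Theorem 5.2.** *In Situation 5.1, let $\mathcal A_i\subset\mathrm D_{\rm cons}(X_i^{\rm Weil})$ be thick subcategories. The external product identifies $\bigotimes\mathcal A_i$ with the full subcategory of $\mathrm D_{\rm cons}(\prod X_i^{\rm Weil})$ of objects whose $i$-slices lie in $\mathcal A_i$ for every $i$. In particular, the Künneth formula holds for $\Lambda$.*

The last assertion follows because slices and external products of lisse sheaves are lisse.

### 5.1. Full faithfulness

**Proposition 5.3.** *In case* (a), *the functor $\bigotimes\mathrm D_{\rm cons}(X_{i,\mathbb F})\to\mathrm D_{\rm cons}(X_{\mathbb F})$ is fully faithful.*

*Proof.* We work over $\mathbb F$ and may take $n=2$. By Lemma 3.1, adjunction and duality, it suffices to show that

$$\mathrm R\Gamma(X_1,N_1)\otimes_{\Lambda_*}\mathrm R\Gamma(X_2,N_2)\longrightarrow\mathrm R\Gamma(X_1\times X_2,N_1\boxtimes N_2)$$

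is invertible for all $X_i$ and all constructible $N_i$. By stratification and Lemma 3.3, we may assume $N_i=j_{i!}u_i^*P_i$. Here $G_i$ is the fundamental group of a connected smooth affine stratum, and $P_i\in\mathrm D_{\rm lis}(BG_i,\Lambda)$.

Choose $(C_i,c_i)$ as in Proposition 3.4. The classes $c_1$, $c_2$ and $c_1\boxtimes c_2$ give the vertical maps in a commutative square

$$\begin{array}{ccc}
\mathrm{RHom}_{G_1}(C_1,P_1)\otimes_{\Lambda_*}\mathrm{RHom}_{G_2}(C_2,P_2)&\longrightarrow&\mathrm{RHom}_{G_1\times G_2}(C_1\boxtimes_RC_2,P_1\boxtimes_\Lambda P_2)\\
\downarrow&&\downarrow\\
\mathrm R\Gamma(X_1,N_1)\otimes_{\Lambda_*}\mathrm R\Gamma(X_2,N_2)&\longrightarrow&\mathrm R\Gamma(X_1\times X_2,N_1\boxtimes N_2).
\end{array}$$

The left map is invertible. Since $P_1$ is dualizable, the upper right corner equals

$$\mathrm{RHom}_{G_1}\big(C_1,P_1\otimes_\Lambda\mathrm R\underline{\mathrm{Hom}}_{G_2}(C_2,P_2)\big).$$

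The last factor is perfect by Proposition 3.7. So the top map is invertible.

The right map is the value at $V=P_1\boxtimes_\Lambda P_2$ of a transformation of regular functors

$$\mathrm{RHom}_{G_1\times G_2}(C_1\boxtimes_RC_2,V)\longrightarrow\mathrm R\Gamma\big(X_1\times X_2,(j_1\times j_2)_!(u_1\times u_2)^*V\big).$$

Apply the same square with $\Lambda=\mathbb F_\ell$ and with simple modules $P_i=\rho_i$. Its bottom map is invertible by [Sta, Tag 0F1P]. So the transformation is invertible on $\rho_1\boxtimes_{\mathbb F_\ell}\rho_2$. Every simple $G_1\times G_2$-module is a summand of such a product, because finite fields are perfect. Lemma 2.3 finishes the proof. ∎

**Proposition 5.4.** *In case* (b), *the functor (1.1) is fully faithful.*

*Proof.* By Lemma 3.1, it suffices to show that the cone $\Phi$ of

$$\bigotimes_i\mathrm R\Gamma(X_i^{\rm Weil},N_i)\longrightarrow\mathrm R\Gamma\Big(\prod_iX_i^{\rm Weil},\boxtimes_iN_i\Big)$$

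vanishes for all $X_i$ and all constructible Weil sheaves $N_i$.

**Step 1): Reduction to fields.** The $N_i$ descend to a finitely generated subring $\Lambda_0\subset\Lambda$. Let $\Phi_0$ be the corresponding cone. By Proposition 3.5(1), its formation commutes with extension of scalars. A complex over a Noetherian ring vanishes if all its derived fibres do [Nee92]. So we must show that $\Phi_0\otimes_{\Lambda_0}\Lambda\otimes_{\Lambda_0}\kappa=0$ for every residue field $\kappa$ of $\Lambda_0$.

The image of $\Lambda_0$ in $\Lambda/p$ is finite. If $\kappa$ is infinite of characteristic $p$, the algebra $\Lambda\otimes_{\Lambda_0}\kappa$ therefore has $\mathrm H^0=0$, and so it vanishes. Fields of characteristic $\ell\notin\{0,p\}$ are covered by Proposition 5.3, after taking fixed points. It remains to treat $\Lambda=\kappa$ of characteristic zero, or finite of characteristic $p$.

**Step 2): Reduction to constant sheaves.** In characteristic zero, we prove the corresponding statement over $\mathbb F$ and then take fixed points. For finite $\kappa$, constructible Weil sheaves are constructible sheaves on $X_i$ [HRS24, Proposition 4.16]. In both cases we may assume that the $N_i$ are étale sheaves in degree zero. The cone then lies in degrees $\ge-1$.

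Every such sheaf embeds in $\pi_*\kappa$, for a finite map $\pi$ with normal source [SGA4, IX, 2.14]. Dimension shifting, in one variable after another, reduces us to $N_i=\kappa$ on normal schemes.

For finite $\kappa$, this is the Artin–Schreier computation [HRS24, Proposition 5.8]. In characteristic zero, the constant sheaf on a normal scheme has no higher cohomology, being the derived direct image from the generic points. The assertion then says that $\pi_0$ commutes with products over $\mathbb F$. ∎

### 5.2. Essential surjectivity

**Proposition 5.5.** *In case* (a), *let $U_1,\dots,U_n$ be connected normal affine schemes of finite type over $\mathbb F$. Every split lisse sheaf on $\prod U_i$ lies in the thick subcategory generated by external products of lisse sheaves.*

*Proof.* Write the sheaf as $v^*P$ with $P\in\mathrm D_{\rm lis}(B(G_1\times G'))$. Here $G_1=\pi_1(U_1)$ and $G'=\prod_{i>1}\pi_1(U_i)$. Put $N=P|_{G'}$. The functor

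$$F=(-)\boxtimes N\colon\mathrm D(BG_1)\to\mathrm D(B(G_1\times G'))$$

has the right adjoint $F'=\mathrm R\underline{\mathrm{Hom}}_{G'}(R,N^\vee\otimes_\Lambda-)$. This adjunction commutes with forgetting the $G_1$-action.

By Lemma 3.3 and Proposition 3.4, the functor $\mathrm R\Gamma(G',-)$ on bounded solid complexes is corepresented by an admissible complex. By Yoneda's lemma, this complex is quasi-isomorphic to $R$. Proposition 3.7 now shows that $F'$ preserves lisse objects.

Consider the bar construction $(FF')^{\bullet+1}P\to P$. After forgetting the $G_1$-action, we have $P=F(\Lambda)$, so the augmented simplicial object splits. It is therefore a colimit diagram.

Applying $v^*$ expresses $v^*P$ as a colimit of external products of lisse sheaves on $U_1$ with the split sheaf defined by $N$. Conclude by Corollary 3.6 and induction on $n$. ∎

**Proposition 5.6.** *Let $\Lambda$ be discrete, and let $U_1,\dots,U_n$ be as in Section 4. Then $\mathrm D_{\rm lis}(\prod U_i^{\rm Weil})$ is generated as a thick subcategory by external products of lisse Weil sheaves.*

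*Proof.* By descent to a finitely generated subring, we may assume that $\Lambda$ is Noetherian. A cohomology sheaf of a lisse Weil sheaf is then a continuous representation of $\mathrm{FWeil}(U,x)$ on a finitely generated discrete module $V$ [HRS24, Lemma 4.15]. By Lemma 4.1, the action factors through $\prod\bar W_i$, where $\bar W_i$ is a quotient of $\mathrm{Weil}(U_i,x)$ that is an extension of $\mathbb Z$ by a finite group.

Choose a central $z_i\in\bar W_i$ generating a subgroup of finite index. By Cayley–Hamilton, $z_i+z_i^{-1}$ satisfies a monic polynomial $f_i$ on $V$. The algebra

$$B_i=\Lambda[\bar W_i]\big/\big(f_i(z_i+z_i^{-1})\big)$$

is finite free over $\Lambda$, so it defines a lisse Weil sheaf on $U_i$. The module $V$ has a resolution by finite free $\bigotimes B_i$-modules, and it is the colimit of the stupid truncations of this resolution. Lisse sheaves are bounded, so Corollary 3.6 applies. ∎

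*Proof of Theorem 5.2.* Let $M\in\mathrm D_{\rm cons}(\prod X_i^{\rm Weil})$. By [HRS24, Propositions 4.8 and 4.11], the $X_i$ have finite stratifications such that $M$ is lisse on products of strata. We may take the strata connected, smooth and affine. Then $M$ is a finite extension of the extensions by zero of these restrictions. Extension by zero commutes with external products.

**Case (a).** Put $\mathcal D_i=\mathrm{Fix}(\mathrm{Ind}\,\mathrm D_{\rm cons}(X_{i,\mathbb F}),\phi_i^*)$. By [HRS24, Lemma 2.5] and its proof, these categories are compactly generated, and

$$\bigotimes_i\mathcal D_i=\mathrm{Fix}\Big(\bigotimes_i\mathrm{Ind}\,\mathrm D_{\rm cons}(X_{i,\mathbb F}),\phi_1^*,\dots,\phi_n^*\Big).$$

By Proposition 5.3, this is the full subcategory of ind-constructible Weil sheaves whose underlying sheaf comes from $\bigotimes\mathrm{Ind}\,\mathrm D_{\rm cons}(X_{i,\mathbb F})$. It contains $M$, by Theorem 4.2 and Proposition 5.5. Constructible Weil sheaves are compact in $\mathcal D_i$ and in $\bigotimes\mathcal D_i$ by [HRS24, Lemma 2.4].

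**Case (b).** Put $\mathcal D_i=\mathrm{Ind}\,\mathrm D_{\rm cons}(X_i^{\rm Weil})$. By Propositions 5.4 and 5.6, the compact objects of $\bigotimes\mathcal D_i$ form $\mathrm D_{\rm cons}(\prod X_i^{\rm Weil})$. By [HRS24, Lemma 2.4], the forgetful functor $\mathcal D_i\to\mathrm{Ind}\,\mathrm D_{\rm cons}(X_{i,\mathbb F})$ is conservative, as it is in case (a).

In both cases, $\mathrm D_{\rm cons}(\prod X_i^{\rm Weil})$ is a full subcategory of the compact objects of $\bigotimes\mathcal D_i$. Stalks at closed points are jointly conservative on $\mathcal D_i$ by Proposition 3.5(2). The two notions of slice agree, because pullback is symmetric monoidal. Lemma 2.1 now proves the theorem, since a constructible object of $\mathrm{Ind}\,\mathcal A_i$ is compact and hence lies in $\mathcal A_i$. ∎

## 6. Necessity of the conditions

Write $\mathbb A=\mathbb A^1_{\mathbb F_q}$. Throughout this section, we assume condition (3) of Theorem 1.2. Thus, for all lisse Weil sheaves $L,L'$ on $\mathbb A$,

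$$\mathrm R\Gamma(\mathbb A^{\rm Weil},L)\otimes_{\Lambda_*}\mathrm R\Gamma(\mathbb A^{\rm Weil},L')\xrightarrow{\ \sim\ }\mathrm R\Gamma(\mathbb A^{\rm Weil}\times\mathbb A^{\rm Weil},L\boxtimes L').\tag{6.1}$$

### 6.1. Discrete coefficients

**Proposition 6.1.** *If $\Lambda$ is discrete, then $\Lambda/p$ is integral over $\mathbb F_p$.*

*Proof.* Suppose $t\in\Lambda$ is not integral modulo $p$. Then some map from $\Lambda$ to an algebraically closed field $\kappa$ of characteristic $p$ makes $t$ transcendental over $\mathbb F_p$.

Let $L=L'$ be the geometrically constant Weil sheaf $\Lambda[z]/(z^2-tz+1)$, with Frobenius $z$. Over $\kappa$, it splits as $\kappa_\alpha\oplus\kappa_{\alpha^{-1}}$ with $\alpha$ transcendental. Here the Frobenius on the cohomology of $\kappa_\alpha$ is $\alpha\phi^*$. By Proposition 3.5(1), we may extend scalars in (6.1). So (6.1) holds for the pair $\kappa_\alpha,\kappa_{\alpha^{-1}}$.

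The operator $\phi^*$ is locally of finite order on $\mathrm H^*(\mathbb A_{\mathbb F},\kappa)$. Hence $\alpha\phi^*-1$ is bijective, and the left side of (6.1) is zero.

On the right side, first take fixed points under $\phi_1^*\phi_2^*$. This gives $\mathrm R\Gamma(\mathbb A^2_{\mathbb F_q},\mathbb F_p)\otimes\kappa$. By Artin–Schreier theory, $\mathrm H^2$ of the right side is the cokernel of $\phi_2^*-\alpha$ on

$$\big(\mathbb F_q[x,y]/\{f^p-f\}\big)\otimes_{\mathbb F_p}\kappa,\qquad\phi_2^*(y)=y^q.$$

Write $q=p^r$, and choose $\beta$ with $\beta^r=\alpha$. Define $\lambda(cx^{p^a}y^{p^b})=\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(c)\,\beta^{b-a}$, and let $\lambda$ vanish on all other monomials. Then $\lambda(f^p)=\lambda(f)$ and $\lambda\phi_2^*=\alpha\lambda$. So the cokernel is nonzero, a contradiction. ∎

### 6.2. A rank bound

Put $H=\pi_1(\mathbb A_{\mathbb F},0)$, and let $W=H\rtimes\mathbb Z$ be the Weil group. Every $P\in\mathrm D_{\rm lis}(BW,\Lambda)$ defines a lisse Weil sheaf on $\mathbb A$.

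Suppose $P$ lies in degrees $\le0$, and let $\xi\in\mathrm H^2(W\times W,P\boxtimes_\Lambda P)$. Choose a $\Lambda_*$-algebra $B$, elements $\gamma_1,\dots,\gamma_r\in W$ acting trivially on $\mathrm H^0(P)$, and $\Lambda_*$-linear maps $w_1,\dots,w_r\colon\mathrm H^0(P_*)\to B$. Restricting $\xi$ along $(\gamma_j,\gamma_k)\colon\mathbb Z^2\to W\times W$ and applying $w_j\otimes w_k$ gives

$$\xi_{jk}\in\mathrm H^2(\mathbb Z^2,B)=B.$$

**Lemma 6.2.** *Suppose either that $\Lambda$ is a solid $\hat{\mathbb Z}^p$-algebra, or that $\Lambda$ is a solid $\mathbb Z_p$-algebra and $P=\Lambda$. There is an integer $b$, depending only on $\xi$, such that every such matrix $(\xi_{jk})$ factors through $B^b$.*

*Proof.* We first check that the cohomology of $W$ and $W\times W$, with coefficients $P$ and $P\boxtimes P$, agrees with that of the associated Weil sheaves. In the first case, take fixed points in Lemma 3.3. In the second case, Lemma 2.3 reduces us to constant coefficients $\mathbb F_p$. For one factor, use the $K(\pi,1)$ property. For two factors, both sides satisfy the Künneth formula, the sheaf side by [HRS24, Proposition 5.8].

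By (6.1), $\xi$ therefore comes from $\mathrm R\Gamma(W,P)\otimes_{\Lambda_*}\mathrm R\Gamma(W,P)$. So it comes from a cocycle in $E\otimes E$, for some map $E\to\mathrm R\Gamma(W,P)$ from a bounded complex of finite free $\Lambda_*$-modules.

Each pair $(\gamma_j,w_j)$ gives a map $E\to\mathrm R\Gamma(\mathbb Z,B)\to B[-1]$, represented by a linear map $\lambda_j\colon E^1\to B$. Up to a global sign, $\xi_{jk}$ is the value of $\lambda_j\otimes\lambda_k$ on the component of the cocycle in $E^1\otimes E^1$. Take $b=\operatorname{rank}E^1$. ∎

### 6.3. Solid coefficients prime to $p$

Let $\ell\ne p$, and let $\psi\colon\mathbb F_p\to\bar{\mathbb Q}_\ell^\times$ be a nontrivial character. Write $\mathcal L_\psi(x^d)$ for the associated Artin–Schreier sheaf on $\mathbb A$, and $F$ for the geometric Frobenius.

**Lemma 6.3.** *Let $k$ be a prime and $d=q^k+1$. The kernel of $F^4-q^2$ on $\mathrm H^1(\mathbb A_{\mathbb F},\mathcal L_\psi(x^d))$ has dimension at least $(q^k-q^4)/k$.*

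*Proof.* Put $Q=q^k$. We use [SGA4½, Sommes trig., §4]. The sheaf is totally wild at infinity, so $\mathrm H^1=\mathrm H^1_c$. Under the action of $\mu_d$, this space is a sum of $Q$ lines, indexed by the nontrivial characters of $\mu_d$. The operator $F$ permutes the lines by the $q$-th power map or its inverse. On each line, $F^{2k}$ acts by the negative of a Gauss sum

$$\sum_{y\in\mathbb F_{Q^2}^\times}\chi(y)\,\psi(\mathrm{Tr}\,y),$$

where $\chi\neq1$ is trivial on $\mathbb F_Q^\times$.

Summing first over cosets of $\mathbb F_Q^\times$ gives $Q\chi(y_0)$, where $y_0\ne0$ and $y_0^Q=-y_0$. As $y_0^2\in\mathbb F_Q$, this is $\pm Q$. Hence $\sigma=q^{-2}F^4$ satisfies $\sigma^k=1$. It fixes fewer than $q^4$ of the lines. Every other orbit of lines has length $k$, and its span contains a nonzero invariant vector. ∎

**Proposition 6.4.** *If $\Lambda$ is a solid $\hat{\mathbb Z}^p$-algebra, then it satisfies the chain condition.*

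*Proof.* Let $\epsilon$ be a chain in $\Lambda/I\Lambda$. Put $R=\hat{\mathbb Z}^p$ and $\Pi=\prod_{m\geq0}R$. Sending $[j]$ to the characteristic function of $\{m\ge j\}$ identifies the ring $R[[\bar{\mathbb N}]]/([\infty])$ with $\Pi$. So $\epsilon$ extends to a homomorphism $\theta\colon\Pi\to\Lambda/I\Lambda$.

**Step 1): Representations with large cohomology.** For $m\ge0$, choose distinct integers $d_m$ as in Lemma 6.3, with lower bound at least $m$. The covers $y^p-y=x^{d_m}$ and the degree define a map

$$W\to G\times\mathbb Z,\qquad G=\prod_m\mathbb F_p.$$

It is surjective because the $d_m$ are distinct and prime to $p$. Let $N$ be its kernel, and let $\bar N$ be the maximal abelian prime-to-$p$ quotient of $N$. Put

$$O=R[\zeta]/(1+\zeta+\dots+\zeta^{p-1}),\qquad T=R[z]/\big((z^4-q^2)(z^4-q^{-2})\big).$$

Let $O_m$ be $O$ with $g\in G$ acting by $\zeta^{g_m}$. Let $\mathbb Z$ act on $T$ through $z$, and put $L_m=O_m\otimes T$. Since $\mathrm R\Gamma(G,L_m)=0$, we have

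$$\mathrm H^1(W,L_m)=\mathrm{Hom}_{G\times\mathbb Z}(\bar N,L_m)=\big(\mathrm H^1(H,O_m)\otimes T\big)^{\mathbb Z}.$$

For each $\ell\ne p$, the $\ell$-part of this module is finite free over $\mathbb Z_\ell$. Its rank is at least $m$ by Lemma 6.3. Consider on it the linear forms $a\mapsto w(a(\gamma))$, with $\gamma\in\bar N$ and $w\colon L_m\to\mathbb Z_\ell$. An element on which they all vanish modulo $\ell$ is divisible by $\ell$. So some of them form a basis of the dual module.

Taking dual bases, and then the product over $\ell$, we obtain classes $a_{i,m}\in\mathrm H^1(W,L_m)$, elements $\gamma_{j,m}\in\bar N$ and forms $w_{j,m}\colon L_m\to R$ with

$$w_{j,m}\big(a_{i,m}(\gamma_{j,m})\big)=\delta_{ij}\qquad(1\le i,j\le m).$$

Put $w_{j,m}=0$ for $j>m$.

The $O_m$ are summands of $R[[G]]$, cut out by orthogonal idempotents $\eta_m$ that tend to zero. Choose $\gamma_j\in N$ lifting $\sum_{m\ge j}\eta_m\gamma_{j,m}$. By $G$-equivariance, $a_{i,m}(\gamma_j)=a_{i,m}(\gamma_{j,m})$ whenever $j\le m$.

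**Step 2): A lisse sheaf.** Let $\Lambda'$ be the tensor product over $R$ of $O$ with the Koszul algebra of $\Lambda$ on generators of $I$. This is a condensed animated ring, perfect over $\Lambda$, with $\pi_0\Lambda'=O\otimes_R\Lambda/I\Lambda$. Consider the character

$$G\to(O\otimes\Pi)^\times\xrightarrow{\theta}(\pi_0\Lambda')^\times,\qquad g\mapsto\theta\big((\zeta^{g_m})_m\big).$$

The obstructions to lifting it to a map $BG\to B\mathrm{GL}_1(\Lambda')$ lie in the groups $\mathrm H^{i+2}(G,\pi_i\Lambda')$, for $i\ge1$. These vanish, because $\pi_i\Lambda'$ is solid and $R$ is projective over $R[[G]]$.

We obtain $P_0\in\mathrm D_{\rm lis}(BG,\Lambda)$ in degrees $\le0$, with $\mathrm H^0(P_0)=\pi_0\Lambda'$ acted on through this character. The module $O\otimes\Pi=\prod O_m$ is projective. So its map to $\mathrm H^0(P_0)$ lifts to $P_0$. Tensoring with $T$ gives a map

$$\prod_mL_m\longrightarrow P:=P_0\otimes T$$

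in $\mathrm D(BW,R)$, with $P\in\mathrm D_{\rm lis}(BW,\Lambda)$. The $\Pi$-linear forms $w_j=(w_{j,m})_m$ induce, via $\theta$, forms $w_j\colon\mathrm H^0(P)\to\Lambda/I\Lambda$.

**Step 3): A class of large rank.** By solidity, the external square of this map extends to $\prod_{m,m'}L_m\boxtimes L_{m'}\to P\boxtimes_\Lambda P$. Cohomology commutes with products. Let $\xi\in\mathrm H^2(W\times W,P\boxtimes_\Lambda P)$ be the image of the class whose components are

$$\sum_{i=1}^ma_{i,m}\boxtimes a_{i,m}\ \text{ for }m=m',\qquad0\ \text{ for }m\ne m'.$$

On the completed tensor product, $w_j\otimes w_k$ factors through the multiplication $\Pi\,\hat\otimes\,\Pi\to\Pi$ followed by $\theta$. Indeed, this holds before completion, and the target is solid. Therefore

$$\xi_{jk}=\theta\Big(\Big(\sum_{i=1}^mw_{j,m}(a_{i,m}(\gamma_j))\,w_{k,m}(a_{i,m}(\gamma_k))\Big)_m\Big)=\delta_{jk}\,\epsilon_j.$$

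Over $B=\Lambda_*/(I,1-\epsilon_r)$, the matrix $(\xi_{jk})_{1\le j,k\le r}$ is the identity. For $r>b$, Lemma 6.2 forces $B=0$. That is, $\epsilon_r=0$. ∎

*Proof of Theorem 1.2.* By Theorem 5.2, (4) implies (1) and (2). Each of these implies (3). By Propositions 6.1 and 6.4, (3) implies (4). ∎

### 6.4. $p$-adic coefficients

**Proposition 6.5.** *Let $\Lambda$ be a solid $\mathbb Z_p$-algebra satisfying condition (3) of Theorem 1.2. Let $t\colon\bar{\mathbb N}\to\Lambda$ be a map of condensed sets with $t_\infty=0$. Then, for almost all $m$, the element $t_m$ vanishes in every Artinian $\Lambda_*$-algebra.*

*Proof.* Suppose that, for infinitely many $m$, there is an Artinian algebra $B_m$ in which $t_m\ne0$. For these $m$, choose $r_m>m\cdot\operatorname{length}B_m$. Put $r_m=0$ otherwise.

The Artin–Schreier–Witt covers attached to the Teichmüller lifts $[x^d]$, for $p\nmid d$, give a continuous surjection $W\to\prod_m\mathbb Z_p^{r_m}$. Call its coordinates $a_{i,m}$. By solidity, $t$ extends to a linear map $\prod_m\mathbb Z_p\to\Lambda$ sending the $m$-th basis vector to $t_m$. Let $\xi\in\mathrm H^2(W\times W,\Lambda)$ be the image of $\big(\sum_ia_{i,m}\boxtimes a_{i,m}\big)_m$.

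Fix one of the chosen $m$, and take $\gamma_1,\dots,\gamma_{r_m}$ lifting the basis of the $m$-th factor. The resulting matrix over $B_m$ is $t_m$ times the identity. Its image has length at least $r_m$. By Lemma 6.2, this length is at most $b\cdot\operatorname{length}B_m$. So $m<b$, a contradiction. ∎

*Proof of Corollary 1.4.* (1) Write $\Lambda=\Lambda_p\times\Lambda^p$, with $\Lambda_p$ pro-$p$ and $\Lambda^p$ a $\hat{\mathbb Z}^p$-algebra. The functor (1.1) decomposes accordingly [HRS24, Remark 5.3].

A profinite ring is a product of local rings. If $\Lambda^p$ has finitely many factors, its unit group is open. Otherwise it contains a chain that does not terminate. So Theorem 1.2 and Lemma 2.5 settle this part.

If $\Lambda_p$ is finite, Theorem 1.2(b) applies. If it is infinite, it contains a sequence of nonzero elements tending to zero, as every infinite profinite group does. Each term survives in a finite quotient ring, so the formula fails by Proposition 6.5.

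(2) The case $\ell\ne p$ is Example 1.3. Let $\ell=p$, and suppose the formula holds. Apply Proposition 6.5 to the powers of a topologically nilpotent element. Some power vanishes in every residue field, so the element is nilpotent.

In the Huber case, a finitely generated ideal of definition is therefore nilpotent. In the ind-$p$-adic case, $p$ is nilpotent. In both cases $\Lambda$ is discrete, and Theorem 1.2(b) gives the assertion. ∎
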